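# Boundary Harnack principle and Green function estimates for measurable jump kernels blowing up at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider non-local forms on a fat open set, with a measurable jump kernel that may blow up at the boundary and a Hardy-type potential of either sign. We prove sharp two-sided Green function estimates and give a necessary and sufficient condition for the scale invariant boundary Harnack principle. We also determine the blow-up rates for which this principle always holds. In the half-space we treat every coupling constant for which the form is non-negative, and we show that the boundary Harnack principle fails beyond the previously known range.

## 1. Introduction

Kim, Song and Vondraček [KSV1] studied jump processes in $\mathbb R^d_+$ whose kernel $|x-y|^{-d-\alpha}\mathcal B(x,y)$ blows up at the boundary. Traces of stable processes and the non-local Neumann problem lead to such kernels. They proved a boundary Harnack principle (BHP) and sharp Green function estimates. Cho, Kim, Song and Vondraček [CKSV3, CKSV4] recently extended these results to $C^{1,\eta}$ open sets and obtained Dirichlet heat kernel estimates. These works rest on barrier functions, and they require:

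- a smooth boundary;
- exact or asymptotic scale invariance of $\mathcal B$, and a Hölder condition on $\mathcal B$ if $\alpha\ge1$;
- a potential that behaves like $\kappa\,\mathrm{dist}(x,\partial D)^{-\alpha}$, where $\kappa$ is non-negative, is below a threshold $\kappa^*$, and is positive if $\alpha\le1$.

In this paper we estimate the Green function without these restrictions and decide exactly when the BHP holds.

Let $d\ge1$ and $\alpha\in(0,2)$, and let $D\subsetneq\mathbb R^d$ be a non-empty open set. Fix $A_0\in(0,\infty]$ and put $\delta(x)=\mathrm{dist}(x,\partial D)\wedge A_0$. Let $\Phi:[0,\infty)\to[1,\infty)$ be non-decreasing with upper Matuszewska index
$$\bar\beta=\inf\Big\{b\ge 0:\ \sup_{1\le r\le R}\frac{\Phi(R)}{\Phi(r)}\Big(\frac rR\Big)^{b}<\infty\Big\}<\alpha .$$
The weight in [KSV1] is comparable to such a function. Fix $\beta\in(\bar\beta,\alpha)$ and set $\omega_r=(1+r/\delta)^\beta$. Then
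$$\Phi(\lambda t)\le C(1+\lambda)^\beta\Phi(t),\qquad \lambda,t\ge0. \tag{1.1}$$
We study the form
$$Q(u,v)=\frac12\iint_{D\times D}(u(x)-u(y))(v(x)-v(y))J(x,y)\,dx\,dy+\int_DVuv\,dx, \tag{1.2}$$
with $Q(u)=Q(u,u)$, under the following assumptions.

**(B)** $J$ is symmetric, $J$ and $V$ are Borel, and
$$J(x,y)\asymp|x-y|^{-d-\alpha}\,\Phi\Big(\frac{(|x-y|\wedge A_0)^2}{\delta(x)\delta(y)}\Big),\qquad |V|\le C\delta^{-\alpha}.$$

**(D1)** There are $\mu\in(0,1/4]$ and $0<R_0\le A_0\wedge\frac14\mathrm{diam}\,D$ such that, for $x\in\overline D$ and $r<R_0$, some ball $B(A_r(x),\mu r)$ lies in $D\cap B(x,r)\setminus B(x,2\mu r)$.

**(D2)** $\int_{D\cap B(x,r)}\omega_r\le Cr^d$ for $x\in\overline D$ and finite $r\le A_0$.

**(P)** $\int v^2\omega_r\le Cr^\alpha Q(v)$ for $x\in\overline D$, $r<R_0$ and $v\in C_c^\infty(D\cap B(x,r))$.

Up to the value of $\mu$, (D1) is the usual fatness condition. Condition (D2) holds if $\beta<d-\dim_A\partial D$, where $\dim_A$ is the Assouad dimension. In particular it holds in bounded Lipschitz sets if $\beta<1$. This geometric framework was used in [CKSV2] for conservative processes. After decreasing $R_0$, condition (P) is automatic if $V\ge0$, or if $Q(v)\ge c\int v^2\delta^{-\alpha}$ (Lemma 2.1).

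For a ball $B$, let $\mathcal F_B$ be the completion of $C_c^\infty(D\cap B)$ under $Q$, and let $G_B$ be the corresponding Green function (see Section 2). Put
$$E(x,r)=\int G_{B(x,r)}(x,y)\,dy .$$
If $V\ge0$, this is the mean exit time from $B(x,r)$ of the associated process. We write $G=\lim_{R\to\infty}G_{B(z,R)}$ for the Green function of $D$.

**Definition 1.1.** A function $u\in L^1_{loc}(D)$ has *finite tail* if $\int_{D\setminus B(x,\delta(x)/2)}|u|J(x,\cdot)<\infty$ for $x\in D$. Such a function is *harmonic* in an open set $O\subset D$ if $u\in H^{\alpha/2}_{loc}(O)$ and $Q(u,\varphi)=0$ for all $\varphi\in C_c^\infty(O)$. We denote by $\mathcal H(x,r)$ the set of $u\ge0$ that are harmonic in $D\cap B(x,r)$ and satisfy $\eta u\in\mathcal F_{B(x,r)}$ for all $\eta\in C_c^\infty(B(x,r))$.

The last requirement is the Dirichlet condition on $\partial D$. If $V\ge0$, it holds whenever $u$ vanishes continuously there (Remark 2.4).

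The first main result concerns the following two properties.

**(BHP)** There is $C$ such that, for $z\in\partial D$, $r<R_0/2$ and non-zero $u,h\in\mathcal H(z,2r)$,
$$\frac{u(x)}{h(x)}\le C\,\frac{u(y)}{h(y)},\qquad x,y\in D\cap B(z,r).$$

**(L)** There are $q<\alpha-\bar\beta$ and $c>0$ such that $E(x,r)\ge c\,r^\alpha(1\wedge\delta(x)/r)^q$ for $x\in D$ and $r<R_0$.

**Theorem 1.2.** *Assume (B), (D1), (D2) and (P).*

(a) *(L) implies (BHP). More precisely, $u(x)\asymp r^{-\alpha}E(x,r)\,u(A_r(z))$ for $u,x,z,r$ as in (BHP).*

(b) *If $A_0=\infty$ or $\mathrm{diam}\,\partial D\ge4R_0$, then (BHP) implies (L).*

(c) *Both properties hold if*
$$\int_1^\infty\Phi(t)\,t^{-1-\bar\beta}\,dt=\infty. \tag{1.3}$$

Condition (1.3) holds for all powers and whenever $\bar\beta=0$. For example, the kernel of the non-local Neumann problem in a bounded Lipschitz domain satisfies (B) with $\Phi(t)=\log(e+t)$ by [AFR]. So the BHP holds there for every potential $0\le V\le C\delta^{-\alpha}$.

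The second main result does not require the BHP. With $\rho=|x-y|$, put
$$I(x,y)=\frac1{\rho^{d+\alpha}}\int_0^\rho\!\!\int_0^\rho E(x,s)E(y,t)\,\Phi\Big(\frac{\rho^2}{(s+\delta(x))(t+\delta(y))}\Big)\frac{ds\,dt}{st}.$$

**Theorem 1.3.** *Assume (B), (D1), (D2) and (P). For $z\in\overline D$, $R<R_0/2$ and distinct $x,y\in D\cap B(z,R/2)$,*
$$G_{B(z,R)}(x,y)\asymp I(x,y)+\int_{\rho}^{2R}\frac{E(x,s)E(y,s)}{s^{d+\alpha+1}}\,ds. \tag{1.4}$$
*If (L) holds, the term $I(x,y)$ may be omitted. The same statements hold for $G$ on $D\times D$ in two cases: with $R=\infty$ if $R_0=\infty$, and with $R=2\,\mathrm{diam}\,D$ if $D$ is bounded and (P) also holds for this radius.*

We now turn to the setting of [KSV1]. Let $D=\mathbb R^d_+$, $A_0=\infty$, $\bar\beta<1\wedge\alpha$ and $V=\kappa x_d^{-\alpha}$ with $\kappa\in\mathbb R$. Assume (B), and assume that $\mathcal B=|x-y|^{d+\alpha}J$ is invariant under dilations and horizontal translations. These are conditions (A1), (A3) and (A4) of [KSV1]. Their Hölder condition (A2) is not assumed. Let
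$$\bar J(t,s)=\int_{\mathbb R^{d-1}}J(t\mathbf e_d,(\tilde y,s))\,d\tilde y,\qquad C(q)=\int_0^1(s^q-1)(1-s^{\alpha-1-q})\,\bar J(1,s)\,ds .$$
Up to normalization, $C(q)$ is the constant $C(\alpha,q,\mathcal B)$ of [KSV1]. It is continuous and strictly increasing on $[p_*,\alpha-\bar\beta)$, where $p_*=(\alpha-1)/2$. Put
$$\kappa_*=C(p_*)\le0,\qquad \kappa^*=\lim_{q\uparrow\alpha-\bar\beta}C(q)\in(0,\infty].$$

**Theorem 1.4.** *In this setting the following hold.*

(a) *If $\kappa\ge\kappa_*$, then (P) holds with $R_0=\infty$. If $\kappa<\kappa_*$, then $Q$ takes negative values on $C_c^\infty(D\cap B)$ for every ball $B$ centered on $\partial D$.*

(b) *Let $\kappa_*\le\kappa<\kappa^*$, and define $p\in[p_*,\alpha-\bar\beta)$ by $C(p)=\kappa$. Then $u(x)/x_d^p\asymp u(y)/y_d^p$ for $z\in\partial D$, $u\in\mathcal H(z,2r)$ and $x,y\in D\cap B(z,r)$. Moreover,*
$$G(x,y)\asymp\int_{\rho}^\infty\Big(1\wedge\frac{x_d}s\Big)^p\Big(1\wedge\frac{y_d}s\Big)^ps^{\alpha-d-1}\,ds. \tag{1.5}$$

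(c) *If $\kappa\ge\kappa^*$, then (BHP) fails. Furthermore, $\kappa^*<\infty$ if and only if (1.3) fails.*

(d) *For every $\kappa>\kappa_*$, including $\kappa\ge\kappa^*$,*
$$G(x,y)\asymp\begin{cases}\rho^{\alpha-d}\,g(x_dy_d/\rho^2),&\rho\ge2(x_d\wedge y_d),\\[3pt] \int_\rho^{4(x_d\wedge y_d)}s^{\alpha-d-1}\,ds,&\rho<2(x_d\wedge y_d).\end{cases}$$
*Here $g$ is determined by its Mellin transform: $\int_0^\infty g(t)\,t^{q-\alpha}\,dt=1/(\kappa-C(q))$ for $q$ near $p_*$.*

The integral in (1.5) is infinite only when $d=1$ and $\kappa=\kappa_*$. Otherwise, for $d>\alpha$ it is comparable to $\rho^{\alpha-d}(1\wedge x_d/\rho)^p(1\wedge y_d/\rho)^p$. Thus part (b) contains Theorems 1.2 and 1.3 of [KSV1], and it extends them to attractive potentials down to the critical Hardy constant.

Part (c) shows that the restriction $\kappa<\kappa^*$ in [KSV1, CKSV3] cannot be removed from the BHP. It also shows that, for $\bar\beta<1\wedge\alpha$, *condition (1.3) is necessary and sufficient for the BHP to hold for all $D$, $J$ and $V$ satisfying our assumptions.* The condition fails for $\Phi(t)\asymp t^\gamma\log^\sigma t$ with $\gamma>0$ and $\sigma<-1$. Such weights occur among the resurrected processes of [KSV1, Corollary 2.5].

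The proofs use no barriers and have three steps. The first is a Carleson estimate in energy form (Section 3). The second expands a Green potential over concentric balls. This leads to a representation of harmonic functions that is valid whether or not the BHP holds (Section 4). The third derives the theorems from this representation (Sections 5–7).

Several ideas come from earlier work. The representation generalizes the approximate factorization of [BKK1, BKK2]; see [CC, CKSV1] for related results without blow-up. Failure of the BHP was found in [KSV2] for kernels that decay at the boundary. The ground state representation in Section 7 follows [BD, FS]. Attractive Hardy potentials for the fractional Laplacian on the half-line are treated in [JM].

We do not estimate heat kernels. Outside the half-space we also do not compute $E(x,r)$, which need not behave like a power. The explicit rate in $C^{1,\eta}$ sets is due to [CKSV3].

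**Notation.** We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Integrals are taken over subsets of $D$. Radii are smaller than $R_0$ unless stated otherwise. Our assumptions remain valid when $\beta$ is decreased towards $\bar\beta$, and we do this when convenient.

## 2. Preliminaries

### 2.1. Kernel estimates

Let $\sigma/2<|x-y|\le\sigma$ and $\sigma'=\sigma\wedge A_0$. By (1.1), $J(x,y)\lesssim\sigma^{-d-\alpha}\omega_{\sigma'}(x)\omega_{\sigma'}(y)$. By (D2) and a covering, $\int_{B(x,\sigma)}\omega_{\sigma'}\lesssim\sigma^d$. Summing over dyadic $\sigma$ and using $\beta<\alpha<2$, we get
$$\int\Big(1\wedge\frac{|x-y|^2}{s^2}\Big)J(x,y)\,dy\lesssim s^{-\alpha}\omega_s(x),\qquad s\le A_0. \tag{2.1}$$

Put $W_r(x)=B(A_r(x),\mu r/2)$. On this ball $\delta\asymp r+\delta(x)$. The balls $W_{2^{-k}r}(x)$, $k\ge0$, have bounded overlap. For $u\ge0$ define
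$$k_{x,r}(t,y)=(r+|x-y|)^{-d-\alpha}\,\Phi\Big(\frac{((r+|x-y|)\wedge A_0)^2}{t\,\delta(y)}\Big),$$
$$F^u_{x,r}(t)=\int u(y)k_{x,r}(t,y)\,dy,\qquad T_{x,r}(u)=r^\alpha F^u_{x,r}(r+\delta(x)).$$
Let $\mathcal M$ be the class of non-increasing $F\ge0$ with $F(t)\le C(t'/t)^\beta F(t')$ for $t\le t'$, where $C$ is fixed. It contains the functions $\Phi(\lambda/\cdot)$ and $F^u_{x,r}$.

Fix $M\geq1$ and let $w\in B(x,Mr)$. The following facts follow from (1.1) and the Lipschitz continuity of $\delta$:
$$F^u_{x,r}\asymp F^u_{x',r'},\quad T_{x,r}\asymp T_{x',r'}\qquad\text{if } r'\asymp r,\ |x-x'|\lesssim r; \tag{2.2}$$
$$F(r+\delta(x))\lesssim F(\delta(w))\lesssim\omega_r(w)F(r+\delta(x)),\qquad F\in\mathcal M; \tag{2.3}$$
$$k_{x,r}(\delta(w),y)\lesssim J(w,y)\lesssim\varepsilon^{-d-\alpha}k_{x,r}(\delta(w),y)\qquad\text{if }|w-y|\ge\varepsilon r,\ \varepsilon\le1. \tag{2.4}$$
In the lower bound of (2.4) the constant depends on $\varepsilon$.

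We also have $\Phi\big(r^2/(\delta(w)(r+\delta(x)))\big)\asymp\Phi(r/\delta(w))$, because either $\delta(x)\lesssim r$ or both sides are comparable to $1$. Hence, if $u\geq0$ vanishes outside $B(x,Mr)$,
$$r^dT_{x,r}(u)\asymp\int u\,\Phi(r/\delta), \tag{2.5}$$
$$\Phi\Big(\frac r{\delta(w)}\Big)\int_{W_r(x)}u\ \lesssim\ r^{d+\alpha}F^u_{x,r}(\delta(w))\ \lesssim\ \Phi\Big(\frac r{\delta(w)}\Big)\int u\,\omega_r. \tag{2.6}$$
The lower bounds in (2.5) and (2.6), with integrals restricted to $B(x,Mr)$, hold for every $u\ge0$.

### 2.2. Energy spaces

For $\eta\in C_b^\infty(\mathbb R^d)$ put
$$\Gamma_\eta(u)=\frac12\iint(\eta(x)-\eta(y))^2u(x)u(y)J(x,y)\,dx\,dy .$$
Suppose that $u$ has finite tail, that $\eta u$ has compact support in $D$, and that $u$ is in $H^{\alpha/2}$ near this support. Expanding the integrands gives the standard localization formula
$$Q(\eta u)=Q(u,\eta^2u)+\Gamma_\eta(u). \tag{2.7}$$

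**Lemma 2.1.** *Assume (B), (D1) and (D2). Let $h=1$, or let $D=\mathbb R^d_+$, $A_0=\infty$ and $h=x_d^{p_*}$. Then*
$$\int\varphi^2h^2\omega_r\lesssim r^\alpha\,\Gamma_\varphi(h),\qquad z\in\overline D,\ r<\mu R_0,\ \varphi\in C_c^\infty(D\cap B(z,r)).$$

*Proof.* Let $s_k=2^{-k}r/\mu$. For $x\in D\cap B(z,r)$, let $\varphi_k(x)$ be the mean of $\varphi$ over
$$U_k(x)=\{y\in D:\ 2\mu s_k\le|x-y|<s_k,\ \delta(y)\ge\mu s_k/2\}.$$
This set contains $W_{s_k}(x)$. We have $\varphi_0=0$ and $\varphi_k\to\varphi$. By Jensen's inequality,
$$|\varphi_k(x)-\varphi_{k+1}(x)|^2\lesssim s_k^{-2d}\iint_{U_k(x)\times U_{k+1}(x)}(\varphi(y)-\varphi(y'))^2\,dy\,dy'.$$
For such $y,y'$ we have $J(y,y')\gtrsim s_k^{-d-\alpha}$ and $\int_{B(y,s_k)}h^2\omega_{s_k}\lesssim s_k^dh(y)h(y')$. The latter is (D2) if $h=1$. In the half-space it follows from $\alpha-1-\beta>-1$. Since $\omega_r\le2^{k\beta}\omega_{s_k}$, Fubini's theorem gives
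$$\int_{B(z,r)}|\varphi_k-\varphi_{k+1}|^2h^2\omega_r\lesssim2^{-k(\alpha-\beta)}r^\alpha\,\Gamma_\varphi(h).$$
Take square roots and sum over $k$. $\square$

Note that $\Gamma_\varphi(1)$ is the jump part of $Q(\varphi)$. So (P) holds, with $\mu R_0$ in place of $R_0$, whenever $Q$ dominates a positive multiple of its jump part. This covers the two cases mentioned in the introduction.

From now on we assume (P). A ball is *admissible* if the inequality in (P) holds for it. A ball $\Omega$ is *adapted* to $(x,r)$ if it is admissible and $B(x,r)\subset\Omega\subset B(x,Mr)$. Constants may depend on $M$.

**Lemma 2.2.** *Let $B$ be an admissible ball of radius $r$.*

(a) *$\mathcal F_B$ embeds in $L^2(\omega_r)\cap H^{\alpha/2}_{loc}(D)$. Multiplication by $\eta\in C_b^\infty$ is bounded on $\mathcal F_B$, and (2.7) holds on $\mathcal F_B$.*

(b) *If $|f|\le a\,\omega_r$, there is a unique $G_Bf\in\mathcal F_B$ with $Q(G_Bf,\cdot)=\int f\,\cdot$ on $\mathcal F_B$. Moreover,*
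$$\int|v|\omega_r\lesssim r^{(d+\alpha)/2}Q(v)^{1/2}\quad(v\in\mathcal F_B),\qquad\int|G_Bf|\,\omega_r\lesssim a\,r^{d+\alpha}. \tag{2.8}$$

(c) *Let $u\ge0$ have finite tail and lie in $H^{\alpha/2}_{loc}(D\cap B)$. If $Q(u,\varphi)\ge\int f\varphi$ for all $0\le\varphi\in C_c^\infty(D\cap B)$, then $u\ge G_Bf$.*

*Proof.* (a) Let $v\in C_c^\infty(D\cap B)$. By (2.1) and (P), $|\Gamma_\eta(v)|\le C_\eta Q(v)$. If $|\eta|\le1/2$ and $\eta'=\sqrt{1-\eta^2}$, then (2.7) gives
$$Q(\eta v)+Q(\eta'v)=Q(v)+\Gamma_\eta(v)+\Gamma_{\eta'}(v).$$
Both terms on the left are non-negative, so multiplication is bounded.

For $\eta\in C_c^\infty(D)$ we have $\|\eta v\|^2_{H^{\alpha/2}}\le C_\eta(Q(\eta v)+\|v\|_2^2)$. Thus a $Q$-Cauchy sequence converges in $L^2(\omega_r)\cap H^{\alpha/2}_{loc}(D)$. By (2.3) and (2.4), its pairing with a test function converges to the integral (1.2). If the limit function is zero, the limit in $\mathcal F_B$ is therefore orthogonal to all test functions, and so it is zero. Formula (2.7) extends by continuity.

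(b) Use the Cauchy–Schwarz inequality, (D2), (P) and the Riesz theorem.

(c) Let $K\subset D\cap B$ be compact. The functions in $H^{\alpha/2}$ that vanish off $K$ form a closed subspace of $\mathcal F_B$. Let $v_K$ be the projection of $G_Bf$ onto it. The function $\psi=(v_K-u)_+$ lies in this subspace, and by mollification it may be used as a test function. Hence $Q(\psi)\le Q(v_K-u,\psi)\le0$, so $\psi=0$. Now let $K\uparrow D\cap B$. $\square$

By (c), $G_B$ preserves positivity, increases with $B$ and decreases with $V$. By (a), $\mathcal H(x,r)\subset\mathcal H(x',r')$ if $B(x',r')\subset B(x,r)$. Also $G_\Omega f\in\mathcal H(x,r)$ if $f\ge0$ vanishes on $B(x,r)\subset\Omega$.

### 2.3. Interior estimates

We use the following form of the Harnack inequality, the tail estimate and the Hölder estimate of [DKP1, DKP2, Co].

> Let $K(x,y)\asymp|x-y|^{-d-\alpha}$ be symmetric and measurable on $\mathbb R^d\times\mathbb R^d$. Let $\tilde u\ge0$ belong to $H^{\alpha/2}(B(0,1))$, be bounded outside $B(0,1)$, and be a weak solution for the kernel $K$ in $B(0,1/2)$. Then on $B(0,1/8)$ the function $\tilde u$ is comparable to $\int_{\mathbb R^d}\tilde u(y)(1+|y|)^{-d-\alpha}dy$, and $|\tilde u(y)-\tilde u(0)|\lesssim|y|^\theta\tilde u(0)$ for some $\theta>0$.

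**Lemma 2.3.** *Let $u\ge0$ be harmonic in $B(x,r)$, where $r\le\delta(x)$. Then, for $y\in B(x,r/2)$,*
$$u(y)\asymp T_{x,r}(u),\qquad|u(y)-u(x)|\lesssim(|x-y|/r)^\theta u(x).$$

*Proof.* By (2.2) it suffices to prove this on $B(x,\varepsilon r/8)$ for a small fixed $\varepsilon$. Rescale so that $B:=B(x,\varepsilon r)=B(0,1)$. Then $|V|\lesssim\varepsilon^\alpha$ on $B$. If $\varepsilon$ is small, (2.1) and (2.4) give, for $w\in B(0,1/2)$,
$$m(w):=\int_{D\setminus B}J(w,y)\,dy+V(w)\asymp1,\qquad f(w):=\int_{D\setminus B}uJ(w,\cdot)\asymp\tau:=T_{0,1}(u1_{D\setminus B}).$$

Choose a constant $L$ with $f\le L\tau m/2$. Put $m_1=f/(L\tau)$, or $m_1=m/2$ if $\tau=0$, and put $m_2=m-m_1$. Split $\mathbb R^d\setminus B$ into two halves $H_1,H_2$ by a hyperplane through $0$. Define $\tilde u=u$ on $B$, $\tilde u=L\tau$ on $H_1$, and $\tilde u=0$ on $H_2$.

Define a symmetric kernel $K$ as follows. On $B\times B$ let $K=J$. For $w\in B(0,1/2)$ and $y\in H_i$ let $K(w,y)=\lambda_i(w)|w-y|^{-d-\alpha}$, where $\lambda_i\asymp1$ is chosen so that $\int_{H_i}K(w,\cdot)=m_i(w)$. Elsewhere let $K=|w-y|^{-d-\alpha}$.

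The $K$-form of $\tilde u$ and $\varphi\in C_c^\infty(B(0,1/2))$ then equals $Q(u,\varphi)=0$. Since $\tau+\int_Bu\asymp T_{0,1}(u)$, the quoted result finishes the proof. $\square$

In particular,
$$u\asymp T_{x,r}(u)\ \text{ on }W_r(x)\quad\text{if }u\ge0\text{ is harmonic in }B(A_r(x),\mu r). \tag{2.9}$$

Let $f_x$ denote the normalized indicator of $B(x,\epsilon)$. We always take $\epsilon$ small compared with $\delta(x)$ and with the finitely many radii under consideration. No constant depends on $\epsilon$.

Apply Lemma 2.3 in each variable. It shows that $\int f_y\,G_Bf_x$ converges as $\epsilon\to0$ to a symmetric function $G_B(x,y)$, which is continuous for $x\neq y$ and is the kernel of $G_B$ off the diagonal. The diagonal carries no mass. Indeed, for small cubes $P$ in a compact set, Sobolev's inequality gives $\int_PG_B1_P\le C|P|^{2-2/\nu}$ with some $\nu>2$.

**Remark 2.4.** Let $V\ge0$. Locally bounded functions that are harmonic for the associated process are harmonic in the sense of Definition 1.1; see [Ch]. Suppose that $u\ge0$ is harmonic in $D\cap B(z,r)$ and vanishes continuously on $\partial D\cap B(z,r)$. For $\eta\in C_c^\infty(B(z,r))$ and $u_\varepsilon=(u-\varepsilon)_+$, the function $\eta u_\varepsilon$ has compact support in $D$. Moreover,
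$$Q(u_\varepsilon,\eta^2u_\varepsilon)=-Q(u\wedge\varepsilon,\eta^2u_\varepsilon)\le0 .$$
So $Q(\eta u_\varepsilon)\le\Gamma_\eta(u)<\infty$ by (2.7), and weak compactness gives $u\in\mathcal H(z,r)$.

## 3. Carleson estimates

Let $u\in\mathcal H(x,r)$ and $r'<r$. Let $\zeta\in C_c^\infty(B(x,r))$, $0\le\zeta\le1$, equal $1$ near $\overline{B(x,r')}$. Then
$$Q(\zeta u,\psi)=\iint\psi(w)(1-\zeta(y))u(y)J(w,y)\,dy\,dw,\qquad\psi\in\mathcal F_{B(x,r')}. \tag{3.1}$$
For test functions this restates $Q(u,\psi)=0$. It extends by continuity, using (2.3), (2.4) and (2.8).

**Proposition 3.1.** *Let $\eta$ be smooth, with $0\le\eta\le1$ and $|\nabla\eta|\lesssim1/r$. Then*
$$Q(\eta u)\lesssim r^{d-\alpha}T_{x,r}(u)^2$$
*in each of the following cases.*

(i) *$u\in\mathcal H(x,r)$ and $\eta=0$ outside $B(x,3r/4)$.*

(ii) *$u=G_\Omega f$, where $\Omega$ is adapted to $(x,r)$ and $f\ge0$ is bounded and supported in $B(x,r/8)$, and $\eta=0$ on $B(x,r/4)$.*

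*Proof.* For $0\le t\le1$, let $O_t=B(x,(6+t)r/8)$ in case (i) and $O_t=\mathbb R^d\setminus B(x,(2-t)r/8)$ in case (ii). Put $N(t)=\int_{O_t}u^2\omega_r<\infty$ and $T=T_{x,r}(u)$.

Let $t<t'\le1$. Let $\xi$ be smooth and vanish outside $O_t$, with $0\le\xi\le1$ and $|\nabla\xi|\le L/r$. Then $Q(\xi u)=\Gamma_\xi(u)$. In case (ii) this is (2.7). In case (i), apply (2.7) to $\zeta u$, where $\zeta=1$ near $\overline{O_1}$, and use (3.1) with $\psi=\xi^2u$.

Let $\varepsilon\le(t'-t)/8$, and split $\Gamma_\xi(u)$ according to whether $|w-y|<\varepsilon r$.

- In the first part both points lie in $O_{t'}$. We use $2u(w)u(y)\le u(w)^2+u(y)^2$ and (2.1).
- In the second part we may assume by symmetry that $w\in O_t$. By (2.3) and (2.4), this part is at most $C\varepsilon^{-d-\alpha}r^{-\alpha}T\int_{O_t}u\,\omega_r$.

With the Cauchy–Schwarz inequality and (D2), we obtain
$$r^\alpha Q(\xi u)\lesssim L^2\varepsilon^{2-\alpha}N(t')+\varepsilon^{-d-\alpha}r^{d/2}\,T\,N(t')^{1/2}. \tag{3.2}$$

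Given $s<t'$, take $t=(s+t')/2$ and $\xi=1$ on $O_s$, with $L\asymp(t'-s)^{-1}$. Take $\varepsilon=c(t'-s)^{2/(2-\alpha)}$ with $c$ small. By (P), (3.2) and Young's inequality,
$$N(s)\le\tfrac12N(t')+C(t'-s)^{-m}r^dT^2$$
for some $m=m(d,\alpha)$. Iterate this along $t_j=1-\tau^j/2$, where $\tau\in(0,1)$ and $\tau^{-m}<2$. This gives $N(1/2)\lesssim r^dT^2$. Finally apply (3.2) with $\xi=\eta$, $t=0$ and $t'=1/2$. $\square$

**Corollary 3.2.**

(a) *If $u\in\mathcal H(x,r)$, then $\int_{B(x,r/2)}u\,\omega_r\lesssim r^dT_{x,r}(u)$.*

(b) *If $x\in D$ and $\Omega'\subset\Omega$ are adapted to $(x,r)$, then*
$$Q(G_\Omega f_x-G_{\Omega'}f_x)\lesssim r^{d-\alpha}T_{x,r}(G_\Omega f_x)^2 .$$

(c) *If $x\in D$ and $u\in\mathcal H(x,r)$, then $u(x)\lesssim\int (G_{B(x,r)}f_x)\,F^u_{x,r}(\delta)$.*

*Proof.* Part (a) follows from Proposition 3.1(i) and (2.8). For the other parts, fix a cutoff $\chi\in C_c^\infty(B(x,r/2))$ that equals $1$ on $B(x,r/4)$.

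(b) The function $G_{\Omega'}f_x$ is the orthogonal projection of $v=G_\Omega f_x$ onto $\mathcal F_{\Omega'}$, and $\chi v\in\mathcal F_{\Omega'}$. So the left side is at most $Q((1-\chi)v)$. Apply Proposition 3.1(ii).

(c) Let $v=G_{B(x,r)}f_x$, and let $\zeta\in C_c^\infty(B(x,3r/4))$ be a cutoff equal to $1$ on $B(x,2r/3)$. Then
$$u(x)\asymp\int uf_x=Q(\zeta u,\chi v)+Q(\zeta u,(1-\chi)v).$$
By (3.1) and (2.4), the first term is at most $C\int vF^u_{x,r}(\delta)$. By the Cauchy–Schwarz inequality and both cases of Proposition 3.1, the second is at most $Cr^{d-\alpha}T_{x,r}(u)T_{x,r}(v)$.

By (2.9), $r^dT_{x,r}(v)\lesssim\int v$. By (2.3), $r^{-\alpha}T_{x,r}(u)\lesssim F^u_{x,r}(\delta)$ on $B(x,r)$. So the second term obeys the same bound as the first. $\square$

## 4. Mean exit times and Green potentials

In this section $x\in D$, the ball $\Omega$ is adapted to $(x,r)$, and $v=G_\Omega f_x$.

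**Lemma 4.1.** *With $W=W_r(x)$,*
$$r^dT_{x,r}(v)\asymp\int v\,\Phi(r/\delta)\asymp\int v\asymp\int_Wv\asymp G_\Omega1_W(x)\asymp E(x,r)\asymp E(x,r/2).$$
*Moreover, $T_{x,r}(G_\Omega1_W)\asymp r^\alpha$, and $E(x,r)\asymp r^\alpha$ if $r\lesssim\delta(x)$.*

*Proof.* Put $u=G_\Omega1_W$, so that $u\in\mathcal H(x,2\mu r)$. The first four comparisons follow from (2.5), (2.9) and $\int_Wv=\int uf_x$. By Fatou's lemma,
$$u(x)\le\int G_\Omega(x,y)\,dy\le\liminf_{\epsilon\to0}\int v .$$
So all five quantities are comparable to $\int G_\Omega(x,y)\,dy$, which is at least $E(x,r)$.

Conversely, (2.6) and (2.8) give $F^u_{x,r}(\delta)\lesssim\Phi(r/\delta)$ on $B(x,r)$. By Corollary 3.2(c) and the part already proved,
$$u(x)\lesssim\int(G_{B(x,2\mu r)}f_x)\,\Phi(r/\delta)\asymp E(x,2\mu r)\le E(x,r/2).$$

The bound $T_{x,r}(u)\lesssim r^\alpha$ follows from (2.5) and (2.8). For the reverse bound, take a standard bump function $\varphi$ in $W$. Then $Q(\varphi)\lesssim r^{d-\alpha}$ by (2.1), so
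$$\int_Wu=Q(u)\ge\Big(\int\varphi\Big)^2\Big/Q(\varphi)\gtrsim r^{d+\alpha}.$$
Finally, if $r\lesssim\delta(x)$, then $u(x)\asymp T_{x,r}(u)$ by Lemma 2.3. $\square$

**Lemma 4.2.** *For $F\in\mathcal M$,*
$$\int v\,F(\delta)\asymp\int_0^rE(x,s)F(s+\delta(x))\,\frac{ds}s .$$

*Proof.* Let $r_k=2^{-k}r$, and let $n\geq0$ be the least integer with $r_n\le\delta(x)/2$. Put
$$a_k=E(x,r_k)F(r_k+\delta(x)),\qquad v_k=G_{B(x,r_k)}f_x,\qquad v_{-1}=v .$$
By Lemma 4.1, the right side is comparable to $\sum_{k=0}^na_k$.

Since $v\ge v_k$ and the balls $W_{r_k}(x)$ have bounded overlap,
$$\int vF(\delta)\gtrsim\sum_{k=0}^nF(r_k+\delta(x))\int_{W_{r_k}(x)}v_k\asymp\sum_{k=0}^na_k .$$

For the upper bound write $v=v_n+\sum_{k=0}^n(v_{k-1}-v_k)$. On $B(x,r_n)$ we have $\delta\asymp\delta(x)$, so $\int v_nF(\delta)\asymp a_n$. By (2.3), (2.8), Corollary 3.2(b) and Lemma 4.1,
$$\int(v_{k-1}-v_k)F(\delta)\lesssim F(r_k+\delta(x))\,r_k^{(d+\alpha)/2}\,Q(v_{k-1}-v_k)^{1/2}\lesssim a_k .\qquad\square$$

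The next result is the key step. It takes the place of the BHP when the latter fails.

**Proposition 4.3.** *For $u\in\mathcal H(x,r)$,*
$$u(x)\asymp\int_0^rE(x,s)\,F^u_{x,r}(s+\delta(x))\,\frac{ds}s. \tag{4.1}$$
*In particular,*
$$u(x)\gtrsim r^{-\alpha}E(x,r)\,T_{x,r}(u). \tag{4.2}$$

*Proof.* The upper bound follows from Corollary 3.2(c) and Lemma 4.2.

For the lower bound write $u=u_1+u_2$ with $u_1=u1_{B(x,2\mu r)}$, and let $B'=B(x,\mu r)$. For $\varphi\in C_c^\infty(D\cap B')$ we have $Q(u_1,\varphi)=\int f\varphi$, where $f(w)=\int u_2J(w,\cdot)$. By (2.4), $f\asymp F^{u_2}_{x,r}(\delta)$ on $B'$.

Corollary 3.2(a) and (2.9) give $\int u_1\omega_r\lesssim\int_{W_r(x)}u_2$. So (2.6) yields $F^{u_1}_{x,r}(\delta)\lesssim F^{u_2}_{x,r}(\delta)$, and therefore $f\asymp F^u_{x,r}(\delta)$ on $B'$. By Lemma 2.2(c),
$$u(x)\asymp\int uf_x\ge\int f\,G_{B'}f_x .$$
Lemmas 4.2 and 4.1 now give the lower bound in (4.1). Restricting the integral to $s\in(r/2,r)$ gives (4.2). $\square$

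## 5. The proof of the boundary Harnack principle

First note that $\mathcal H(x,r)\neq\{0\}$. Indeed, if $Z\Subset D\setminus\overline{B(x,r)}$ is a ball, then
$$u_Z=1_Z+G_{B(x,r)}\Big[\int_ZJ(\cdot,y)\,dy\Big]\in\mathcal H(x,r). \tag{5.1}$$
We use two auxiliary properties.

**(L′)** There are $q\in[0,\alpha-\bar\beta)$ and $c>0$ such that, for all $x\in D$ and $r<R_0$, some non-zero $h\in\mathcal H(x,r)$ satisfies $T_{x,s}(h)\ge c(s/r)^qT_{x,r}(h)$ for $s\le r$.

**(F)** $u(x)\asymp r^{-\alpha}E(x,r)T_{x,r}(u)$ for all $x\in D$, $r<R_0$ and $u\in\mathcal H(x,r)$.

**Proof of Theorem 1.2.**

*Step 1: (L) implies (L′).* We may assume $q\ge0$. Take any non-zero $h\in\mathcal H(x,r)$. By (2.2) it suffices to consider $s\le r/4$. Let $y=A_s(x)$. By (2.9), (4.2) and (L),
$$T_{x,s}(h)\asymp h(y)\gtrsim r^{-\alpha}E(y,r/2)T_{x,r}(h)\gtrsim(s/r)^qT_{x,r}(h).$$

*Step 2: (1.3) implies (L′).* Take any non-zero $h\in\mathcal H(x,r)$, and put $r_k=2^{-k}r$ and $t_k=T_{x,r_k}(h)$. Suppose that $r_k\ge\delta(x)$. Restrict the integral defining $t_k$ to the balls $W_{r_j}(x)$, $j<k$, and use (2.9). This gives
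$$t_k\ge c_0\sum_{n=1}^k2^{-n\alpha}\Phi(2^n)\,t_{k-n}.$$
By (1.3) there is $N$ with $c_0\sum_{n=1}^N2^{-n\bar\beta}\Phi(2^n)\ge2$. Hence there is $q\in[0,\alpha-\bar\beta)$ with
$$c_0\sum_{n=1}^N2^{-n(\alpha-q)}\Phi(2^n)\ge1 .$$
For $k\le N$ we have $t_k\ge c_1t_0$ by (2.2). Induction now gives $t_k\ge c_12^{-kq}t_0$ as long as $r_k\ge\delta(x)$. For $r_k\lesssim\delta(x)$ all the $t_k$ are comparable to $h(x)$, by Lemma 2.3. This proves (L′).

*Step 3: (L′) implies (F) and (L).* Decrease $\beta$ so that $q+\beta<\alpha$. By (4.2) and (L′),
$$E(x,s)\lesssim s^\alpha(r/s)^q\,h(x)/T_{x,r}(h),\qquad s\le r. \tag{5.2}$$
Also $F^u_{x,r}(s+\delta(x))\lesssim(r/s)^\beta r^{-\alpha}T_{x,r}(u)$. Splitting (4.1) at $s=\varepsilon r$, we get
$$\frac{u(x)}{T_{x,r}(u)}\le C\varepsilon^{\alpha-\beta-q}\frac{h(x)}{T_{x,r}(h)}+C_\varepsilon r^{-\alpha}E(x,r).$$
Taking $u=h$ and $\varepsilon$ small shows that $h(x)/T_{x,r}(h)\lesssim r^{-\alpha}E(x,r)$. The same bound then follows for every $u$. Together with (4.2), this is (F). Now (5.2) becomes
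$$E(x,s)\lesssim(s/r)^{\alpha-q}E(x,r),\qquad s\le r. \tag{5.3}$$
Taking $s=\delta(x)\wedge r$ and using Lemma 4.1 gives (L).

*Step 4: (F) is equivalent to (BHP).* Let $u\in\mathcal H(z,2r)$ and $x\in D\cap B(z,r)$. Then $u\in\mathcal H(x,r)$ and $T_{x,r}(u)\asymp u(A_r(z))$. So (F) gives the formula in part (a), and hence (BHP). This completes the proof of (a) and (c).

Conversely, assume (BHP). Let $0\neq u\in\mathcal H(x,r)$, $r'=2\mu r$ and $h=G_{B(x,r)}1_{W_r(x)}\in\mathcal H(x,r')$. We claim that
$$u(x)/T_{x,r}(u)\asymp h(x)/T_{x,r}(h).$$
If $\delta(x)\ge r'/4$, this follows from Lemma 2.3. Otherwise apply (BHP) at a boundary point $z$ nearest to $x$, with radius $r'/3$ and $y=A_{r'/3}(z)$, and use (2.9). By Lemma 4.1 the right side is comparable to $r^{-\alpha}E(x,r)$, so (F) holds.

*Step 5: (F) implies (L) under the hypothesis of (b).* Fix $x\in D$ and $r_0<R_0$. By Lemma 4.1 we may assume $r_0\ge2\delta(x)$.

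On $D\setminus\overline{B(x,2r_0)}$ the function $\lambda(y)=(|x-y|\wedge A_0)^2/\delta(y)$ takes all sufficiently large values. If $\partial D$ has a point outside $\overline{B(x,2r_0)}$, move $y$ along a segment ending at such a point. Otherwise $A_0=\infty$, and we move $y$ to infinity along a ray pointing away from $x$.

Choose $y$ with $\lambda(y)=\lambda$ and a small ball $Z$ around $y$, and put $a=|Z|\,|x-y|^{-d-\alpha}$. For $\delta(x)\le r\le r_0$ we have $F^{1_Z}_{x,r}(t)\asymp a\Phi(\lambda/t)$. On $B(x,r)$ we also have
$$\int_ZJ(\cdot,y')\,dy'\lesssim a\Phi(\lambda/r)\,\omega_r .$$
By (2.5) and (2.8), the function (5.1) therefore satisfies $T_{x,r}(u_Z)\lesssim r^\alpha a\Phi(\lambda/r)$. Comparing (4.1) with (F) for $u_Z$ gives
$$S(r):=\int_{\delta(x)}^rE(x,s)\Phi(\lambda/s)\frac{ds}s\le C\,E(x,r)\Phi(\lambda/r),\qquad\delta(x)\le r\le r_0 .$$
The right side equals $CrS'(r)$ for a.e. $r$. So $S(r)r^{-\vartheta}$ is non-decreasing, where $\vartheta=1/C$. With $L=r_0/\delta(x)$ we obtain
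$$E(x,r_0)\Phi(\lambda/r_0)\gtrsim S(r_0)\gtrsim L^\vartheta S(2\delta(x))\gtrsim L^\vartheta\delta(x)^\alpha\,\Phi(L\lambda/r_0).$$

Finally, $\limsup_{t\to\infty}\Phi(Lt)/\Phi(t)\ge L^{\bar\beta}$. Otherwise $\Phi(Lt)\le L^b\Phi(t)$ for some $b<\bar\beta$ and all large $t$, and iterating this contradicts the definition of $\bar\beta$. Letting $\lambda\to\infty$ gives $E(x,r_0)\gtrsim\delta(x)^\alpha L^{\vartheta+\bar\beta}$. This is (L) with $q=\alpha-\bar\beta-\vartheta$. $\square$

## 6. Green function estimates

**Lemma 6.1.** *Let $\rho=|x-y|$ and $\rho\asymp r\le\rho/2$. If $\Omega$ is adapted to both $(x,r)$ and $(y,r)$, then $G_\Omega(x,y)\asymp I(x,y)$.*

*Proof.* The function $u=G_\Omega f_y$ belongs to $\mathcal H(x,r)$. By Lemma 4.2, applied at $y$,
$$F^u_{x,r}(\tau)\asymp\rho^{-d-\alpha}\int u\,\Phi\Big(\frac{\rho^2}{\tau\delta}\Big)\asymp\rho^{-d-\alpha}\int_0^rE(y,t)\,\Phi\Big(\frac{\rho^2}{\tau(t+\delta(y))}\Big)\frac{dt}t .$$
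Insert this in (4.1). By Lemma 4.1, the upper limits $r$ may be replaced by $\rho$. $\square$

**Lemma 6.2.** *Let $|x-y|\le r/4$ and $B=B(x,r)$, and let $\Omega$ be adapted to $(x,r)$. Then*
$$G_\Omega(x,y)-G_B(x,y)\lesssim r^{-d-\alpha}E(x,r)E(y,r).$$
*If $\Omega=B(x,r/\mu)$ and $r/\mu<R_0$, the two sides are comparable.*

*Proof.* Put $w_x=G_\Omega f_x-G_Bf_x$ and $w_y=G_\Omega f_y-G_Bf_y$. Since $w_x$ is orthogonal to $\mathcal F_B$, we have $\int w_xf_y=Q(w_x,w_y)$. The upper bound follows from the Cauchy–Schwarz inequality, Corollary 3.2(b) at $(x,r)$ and at $(y,r/2)$, and Lemma 4.1.

Now let $\Omega=B(x,r/\mu)$. The ball $W=W_{r/\mu}(x)$ is disjoint from $B$, so $\int_Ww_x\asymp E(x,r)$ by Lemma 4.1. Hence $T_{y,r/2}(w_x)\gtrsim r^{-d}E(x,r)$. Since $w_x\in\mathcal H(y,r/2)$, (4.2) gives the lower bound. $\square$

**Proof of Theorem 1.3.** Let $\Omega=B(z,R)$ and $R_1=(R\wedge R_0)/2$. In the bounded case we may take $A_0=\infty$. There $G_\Omega=G$, all balls of radius at most $2R$ are admissible, and $E(x,s)\asymp E(x,R_1)$ for $R_1\le s\le2R$ by Lemma 4.1. In all cases,
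$$I(x,y)\gtrsim\rho^{-d-\alpha}E(x,\rho)E(y,\rho). \tag{6.1}$$

If $4\rho>R_1$, then (1.4) follows from Lemma 6.1 and (6.1). Otherwise let $r_k=4\rho\mu^{-k}$ and $B_k=B(x,r_k)$, and let $K$ be the last index with $r_K\le R_1$. Write
$$G_\Omega=G_{B_0}+\sum_{k=0}^{K-1}(G_{B_{k+1}}-G_{B_k})+(G_\Omega-G_{B_K}).$$
At $(x,y)$ the first term is comparable to $I(x,y)$, by Lemma 6.1. By Lemma 6.2, the $k$-th term of the sum is comparable to $b_k=r_k^{-d-\alpha}E(x,r_k)E(y,r_k)$, and the last term lies between $0$ and $Cb_K$. We have $b_K\asymp b_{K-1}$ if $K\ge1$, and $b_0\lesssim I(x,y)$ by (6.1). This proves (1.4). If $R_0=\infty$, let $R\to\infty$.

Finally assume (L), and choose $\beta<\alpha-q$ with $q$ as in (5.3). The factor $\Phi$ in $I$ is at most $C(\rho/s)^\beta(\rho/t)^\beta$. So (5.3) gives the reverse of (6.1), and $I$ is dominated by the integral in (1.4). $\square$

## 7. Proof of Theorem 1.4

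Take $\beta<1\wedge\alpha$, so that (D1) and (D2) hold with $R_0=\infty$.

### 7.1. Powers of the distance to the boundary

The kernel $\bar J$ is symmetric and homogeneous of degree $-1-\alpha$. Since $2\beta<1+\alpha$, integrating (B) gives
$$\bar J(1,s)\asymp(1-s)^{-1-\alpha}\Phi(1/s),\qquad0<s<1 .$$
Moreover,
$$(s^q-1)(1-s^{\alpha-1-q})=2s^{p_*}\cosh\big((q-p_*)\log s\big)-1-s^{\alpha-1}.$$
Hence $C(q)$ is finite and continuous on $(\bar\beta-1,\alpha-\bar\beta)$, and strictly increasing for $q\ge p_*$. By monotone convergence, $\kappa^*=\infty$ exactly when $\int_0^1s^{\bar\beta-1}\Phi(1/s)\,ds=\infty$. This is (1.3).

For $q\in(\bar\beta-1,\alpha-\bar\beta)$ the function $x_d^q$ has finite tail, and
$$Q(x_d^q,\varphi)=(\kappa-C(q))\int x_d^{q-\alpha}\varphi,\qquad\varphi\in C_c^\infty(D). \tag{7.1}$$
To see this, let $J_\varepsilon=J\,1_{\{|\log(x_d/y_d)|>\varepsilon\}}$. The substitution $s\mapsto1/s$ on $(1,\infty)$ gives
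$$\int(y_d^q-x_d^q)J_\varepsilon(x,y)\,dy=x_d^{q-\alpha}\int_0^{e^{-\varepsilon}}(s^q-1)(1-s^{\alpha-1-q})\bar J(1,s)\,ds .$$
Multiply by $\varphi(x)$, integrate, symmetrize, and let $\varepsilon\to0$ by dominated convergence. No regularity of $\mathcal B$ is needed.

Let $p\in[p_*,\alpha-\bar\beta)$, $\beta<\alpha-p$ and $h=x_d^p$. By (2.7) and (7.1),
$$Q(\varphi h)=\Gamma_\varphi(h)+(\kappa-C(p))\int\varphi^2x_d^{2p-\alpha},\qquad\varphi\in C_c^\infty(D). \tag{7.2}$$

Let $\eta\in C_c^\infty(\mathbb R^d)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\varphi_n=\eta\,\chi(2^nx_d)$. We claim that
$$\sup_n\Gamma_{\varphi_n}(h)<\infty. \tag{7.3}$$
Indeed, by homogeneity,
$$\Gamma_{\varphi_n}(h)\le2\Gamma_\eta(h)+C_\eta\,2^{-n(2p+1-\alpha)}\int_0^\infty\!\!\int_0^\infty(\chi(s)-\chi(t))^2(st)^p\bar J(s,t)\,ds\,dt .$$
The double integral converges because $\beta-1<p<\alpha-\beta$, and we have $2p+1-\alpha\ge0$. In $\Gamma_\eta(h)$, the part where $|x-y|\le1$ is finite by (2.1), since $2p-\beta>-1$. The remaining part is finite by (2.3) and (2.4). This proves (7.3).

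### 7.2. Proof of (a), (b) and (c)

(a) Take $p=p_*$ in (7.2). If $\kappa\ge\kappa_*$, Lemma 2.1 gives (P). If $\kappa<\kappa_*$ and $\eta$ does not vanish identically on $\partial D$, then $\int\varphi_n^2x_d^{-1}\to\infty$. By (7.3), $Q(\varphi_nh)\to-\infty$.

(b) Let $C(p)=\kappa$. By (7.1), $h=x_d^p$ is harmonic in $D$. By (7.2), (7.3) and weak compactness, $h\in\mathcal H(x,r)$ for all $x$ and $r$. By (2.9), $T_{x,s}(h)\asymp(s+x_d)^p$. So (L′) holds with $q=p\vee0$, and (F) gives
$$E(x,r)\asymp r^\alpha(1\wedge x_d/r)^p. \tag{7.4}$$
Part (b) now follows from Theorems 1.2(a) and 1.3.

(c) Let $\kappa\ge\kappa^*$. Since $E$ decreases with $\kappa$, (7.4) gives $E(x,1)\le C_px_d^p$ for $x_d\le1$ and every $p\in[p_*,\alpha-\bar\beta)$. Hence (L) fails. By Theorem 1.2(b), so does (BHP).

### 7.3. Proof of (d)

Put $\psi(t)=E(t\mathbf e_d,1)$, so that $E(x,r)=r^\alpha\psi(x_d/r)$. By Lemma 4.1, $\psi(2t)\asymp\psi(t)$, and $\psi\asymp1$ on $[1,\infty)$. We have $I(x,y)=\rho^{\alpha-d}\Sigma(x_d/\rho,y_d/\rho)$, where
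$$\Sigma(a,b)=\int_0^1\!\!\int_0^1(st)^\alpha\psi(a/s)\psi(b/t)\,\Phi\Big(\frac1{(s+a)(t+b)}\Big)\frac{ds\,dt}{st}.$$

**Lemma 7.1.** *For $a,b\in(0,1]$, $\Sigma(a,b)\asymp\psi(ab)$.*

*Proof.* Let $R=1/b$, $Z=B(10R\mathbf e_d,R)$ and $u=R^{-\alpha}G_{B(0,20R)}1_Z$, so that $u\in\mathcal H(0,9R)$. For $y\in D\cap B(0,2R)$, Lemmas 2.3 and 4.1 give
$$u(y)\asymp R^{-\alpha}\int_ZG_{B(0,20R)}f_y\asymp R^{-\alpha}E(y,R)=\psi(by_d).$$
For $1\le\sigma\le R$, Corollary 3.2(a) therefore yields $\int_{B(0,\sigma)}u\,\omega_\sigma\lesssim\sigma^d\psi(b\sigma)$. Also $\int u\,\omega_R\lesssim R^d$ by (2.8).

Decompose $F^u_{0,1}$ over dyadic annuli. Use these two bounds for the upper estimate, and the balls $B(\frac34\sigma\mathbf e_d,\frac14\sigma)$ for the lower estimate. The result is
$$F^u_{0,1}(\tau)\asymp\sum_{1\le\sigma=2^l\le R}\sigma^{-\alpha}\psi(b\sigma)\Phi(\sigma/\tau)\asymp\int_0^1t^\alpha\psi(b/t)\,\Phi\Big(\frac1{\tau(t+b)}\Big)\frac{dt}t .$$
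Now apply (2.2) and (4.1) with $x=a\mathbf e_d$ and $r=1$. $\square$

Let $\kappa>\kappa_*$. Choose $p\in(p_*,\alpha-\bar\beta)$ with $C(p)<\kappa$, and take $\beta<\alpha-p$. By (7.4) and monotonicity in $\kappa$, $\psi(t)\lesssim t^p$ on $(0,1]$. By Lemma 7.1 and (1.1), for $a,b\le1$,
$$\psi(ab)\lesssim\Sigma(a,1)\int_0^1t^\alpha\psi(b/t)(t+b)^{-\beta}\frac{dt}t\lesssim b^p\psi(a). \tag{7.5}$$

Suppose that $x_d\vee y_d\lesssim\rho$. Since $2p+d>\alpha$, (7.5) and (6.1) show that the integral in (1.4) is at most $CI(x,y)$. By Lemma 7.1,
$$G(x,y)\asymp\rho^{\alpha-d}\psi(x_dy_d/\rho^2). \tag{7.6}$$
If instead $\rho<2(x_d\wedge y_d)$, then $I(x,y)\asymp\rho^{\alpha-d}$, and (1.4) gives the second line of (d).

Define $g(t)=\int_{\mathbb R^{d-1}}G(\mathbf e_d,(\tilde y,t))\,d\tilde y$. For $t\le3/4$, (7.5) and (7.6) give
$$g(t)\asymp\int_{\mathbb R^{d-1}}(1+|\tilde y|)^{\alpha-d}\,\psi\Big(\frac t{(1+|\tilde y|)^2}\Big)d\tilde y\asymp\psi(t),$$
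because $2p>\alpha-1$. If $\rho\ge2(x_d\wedge y_d)$, then $x_dy_d/\rho^2\le3/4$. So (7.6) gives the first line of (d).

It remains to compute $m=\int_0^\infty g(t)t^{q-\alpha}dt$ when $|q-p_*|<p-p_*$. For such $q$ we have $C(q)<\kappa$. Let $K_n\uparrow D$ be compact sets, and put $u_n=G_{B(0,n)}[x_d^{q-\alpha}1_{K_n}]$. By (7.1) and Lemma 2.2(c), $u_n\le x_d^q/(\kappa-C(q))$. By scaling and translation invariance, $u_n\uparrow m\,x_d^q$.

By (2.7), the sequence $u_n$ is bounded in $H^{\alpha/2}_{loc}(D)$. We may therefore pass to the limit in its equation, and we obtain $Q(m\,x_d^q,\varphi)=\int x_d^{q-\alpha}\varphi$ for all test functions $\varphi$. Comparison with (7.1) gives $m=1/(\kappa-C(q))$. $\square$
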